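\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\RR}{\mathscr R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\restr}{\mathbin{\vrule height 1.4ex depth 0pt width 0.07ex\vrule height 0.07ex depth 0pt width 0.9ex}}
\numberwithin{equation}{section}
\setlist[enumerate]{nosep,leftmargin=2.2em,label=\textup{(\roman*)}}
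\title{The Kaufman--Wu restriction problem\\for doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kaufman and Wu asked which doubling measures on a perfect set are restrictions of ambient doubling measures. We give an explicit answer for every bounded set that is not fat, and prove that on fat sets there is in general no Borel answer. The first result follows from a domination theorem: a compactly supported measure on a complete doubling metric space lies below a doubling measure if and only if the number of scales at which it fails to be doubling is exponentially integrable. The same condition describes the absolutely continuous and singular parts of doubling measures, and the derivatives of quasisymmetric maps of the line. For the second result we construct a compact set $E\subset\R$ whose extendable doubling measures form a complete analytic set. One can take $E$ to be a Cantor set, or the closure of an open set with Lebesgue null boundary.
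\end{abstract}
\noindent\textbf{Keywords:} doubling measure; restriction; majorant; fat set; quasisymmetric map; complete analytic set.\\
\noindent\textbf{MSC[2020]:} 28A75, 28A12, 30L10, 03E15

\section{Introduction and main results}

Every closed subset of Euclidean space carries a doubling measure, by theorems of Vol'berg and Konyagin~\cite{VK} and Luukkainen and Saksman~\cite{LS}. Such a measure need not be the trace of a doubling measure on the whole space. Kaufman and Wu~\cite[p.~537]{KW} asked which doubling measures on a perfect set are such traces. Criteria are known for certain measures on uniform and homogeneous Cantor sets~\cite{WeiWW,WW2}, and for piecewise $C^1$ Jordan domains~\cite{WW1}. We study the question for arbitrary bounded sets and arbitrary measures.

Throughout, $(X,d)$ is a complete metric space in which every ball can be covered by a bounded number of balls of half the radius. Balls are open. For a Borel set $Y\subset X$, let $\D(Y)$ be the class of Borel measures $\mu$ on $Y$ such that, for some constant $D_\mu$,
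\[
0<\mu(Y\cap B(x,2r))\le D_\mu\,\mu(Y\cap B(x,r))<\infty\qquad(x\in Y,\ r>0).
\]
The class $\D(X)$ is nonempty by~\cite{VK,LS}. As in~\cite{WW1}, for a bounded Borel set $E$ we write
\[
\RR(E)=\{\nu\restr E:\nu\in\D(X)\}.
\]
A measure on $E$ is identified with a measure on $X$ that vanishes off $E$.

\subsection{Defects and fat sets}

A Borel set $E$ is \emph{fat} if $\nu(E)>0$ for every $\nu\in\D(X)$. No Lebesgue null subset of $\R^n$ is fat, and many sets of positive measure are not fat either; see~\cite{Wu,SW,BHM}.

\begin{definition}\label{def:defect}
Fix $a\ge5$. Let $\mu$ be a finite measure on $X$ with compact support, and let $0<\eps<1$. An integer $j\ge0$ is an \emph{$\eps$-defect} of $\mu$ at $x$ if
\[
\mu(B(y,2^{-j}))<\eps\,\mu(B(x,2^{-j}))\qquad\text{for some }y\in B(x,a2^{-j}).
\]
Let $N_\eps(x)$ be the number of $\eps$-defects at $x$. We say that $\mu$ satisfies the \emph{exponential condition} if
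\begin{equation}\label{eq:exp}
\int e^{\eps N_\eps(x)}\,d\mu(x)<\infty\qquad\text{for some }\eps\in(0,1).
\end{equation}
\end{definition}

Since $x\mapsto\mu(B(x,r))$ is lower semicontinuous, the points at which $j$ is a defect form an open set. Theorem~\ref{thm:dom} will show that \eqref{eq:exp} does not depend on $a$.

For a measure that is doubling on a compact set $E$, defects come only from the complement of $E$. We therefore also use the purely geometric count
\[
H_E(x)=\#\{j\ge0:\ \dist(y,E)\ge2^{-j}\text{ for some }y\in B(x,10\cdot2^{-j})\}.
\]

\subsection{The exponential criterion}

\begin{theorem}\label{thm:dom}
For a finite measure $\mu$ on $X$ with compact support, the following are equivalent.
\begin{enumerate}
\item $\mu$ satisfies the exponential condition.
\item $\mu\le\nu$ for some $\nu\in\D(X)$.
\item For every $\lambda\in\D(X)$ there is a nonnegative $w\in L^1(\lambda)$ with $\mu+(1+w)\lambda\in\D(X)$.
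\end{enumerate}
\end{theorem}

Part (iii) says that the missing mass can be placed on any set that carries an ambient doubling measure. This settles the restriction problem outside the class of fat sets.

\begin{theorem}\label{thm:nonfat}
Let $E\subset X$ be a bounded Borel set that is not fat. A finite measure $\mu$ on $E$ belongs to $\RR(E)$ if and only if it satisfies the exponential condition. If $E$ is compact and $\mu\in\D(E)$, then
\begin{equation}\label{eq:holes}
\mu\in\RR(E)\quad\Longleftrightarrow\quad\int_E e^{\eps H_E}\,d\mu<\infty\ \text{ for some }\eps>0.
\end{equation}
Both conditions remain necessary when $E$ is fat.
\end{theorem}

The first assertion fails on every fat set, as the zero measure shows. In $\R^n$, however, the obstruction is confined to a $\mu$-null set.

\begin{corollary}\label{cor:euclid}
Let $\mu$ be a finite measure on a bounded Borel set $E\subset\R^n$.
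\begin{enumerate}
\item Condition \eqref{eq:exp} holds if and only if $\mu\in\RR(E\setminus Z)$ for some Borel set $Z$ with $\mu(Z)=0$.
\item If $\mu$ is absolutely continuous, respectively singular, then \eqref{eq:exp} holds if and only if $\mu$ is the absolutely continuous, respectively singular, part of a measure in $\D(\R^n)$.
\item A nonnegative $f\in L^1([0,1])$ agrees almost everywhere on $[0,1]$ with the derivative of an increasing quasisymmetric homeomorphism of $\R$ if and only if $f\,dx$ satisfies \eqref{eq:exp}.
\end{enumerate}
\end{corollary}

\subsection{Fat sets and the absence of a Borel criterion}

For compact $E$, the finite measures on $E$ form a Polish space $\mathcal M(E)$ in the weak topology. A subset of a Polish space is \emph{complete analytic} if it is analytic and every analytic subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map. Such a set is neither Borel nor coanalytic~\cite{Kec}.

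Let $\W$ be the set of finite binary words, and give its power set the product topology. For $\tau=\tau_1\tau_2\ldots\in\{0,1\}^{\mathbb N}$, write $\tau|n=\tau_1\ldots\tau_n$. A set $A\subset\W$ \emph{allows} $\tau$ if $\tau|n\in A$ whenever $\tau_{n+1}=1$. We call $A$ \emph{passable} if it allows a sequence with infinitely many ones.

\begin{theorem}\label{thm:analytic}
There is a compact set $E\subset[0,1]$ such that $\D(E)\cap\RR(E)$ is complete analytic in $\mathcal M(E)$. The set $E$ is the closure of its interior $\Omega$, and $\Leb^1(\partial E)=0$. More precisely, there are absolutely continuous measures $\mu_A\in\D(E)$, $A\subset\W$, with a common doubling constant, such that:
\begin{enumerate}
\item the map $A\mapsto\mu_A$ is continuous in total variation;
\item $\mu_A\in\RR(\Omega)$ for every $A$;
\item $\mu_A\in\RR(E)$ if and only if $A$ is passable.
\end{enumerate}
\end{theorem}

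\begin{theorem}\label{thm:variants}
There is a Cantor set $E'\subset[0,1]$ for which $\D(E')\cap\RR(E')$ is complete analytic. The same conclusion holds for $E\times[0,1]^{n-1}\subset\R^n$, where $E$ is the set in Theorem~\ref{thm:analytic}.
\end{theorem}

Any condition built from masses of balls or integrals of Borel kernels by countably many sums, limits, suprema and quantifiers defines a Borel set of measures. So no condition of this kind answers the question of Kaufman and Wu, even on one fixed Cantor set. Requiring a Borel inequality for all test functions in a Polish space, with some constant, does not help, because this defines a coanalytic set. The natural compactness principle fails as well.

\begin{corollary}\label{cor:compact}
For the set $E$ of Theorem~\ref{thm:analytic}, there are $\nu_k\in\D(\R)$ with a common doubling constant such that $\nu_k\restr E$ converges in total variation to a measure in $\D(E)\setminus\RR(E)$.
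\end{corollary}

\subsection{Related work and proof strategy}

The closest results are those of Wang and Wen. In~\cite{WW1} they characterize the extendable doubling measures on a piecewise $C^1$ Jordan domain in two ways: by a potential inequality at each cusp, and by the feasibility of finite linear systems. Their necessary moment condition~\cite[Corollary~1.9]{WW1} is a case of the necessity in \eqref{eq:holes}, since $H_E\ge\log_2(1/f)-C$ where the cusp has width $f$. For their domains the open set and its closure give the same problem. Theorem~\ref{thm:analytic} shows that these can be very different problems, even when the boundary is Lebesgue null.

In~\cite{WW2} they obtain a series criterion on homogeneous Cantor sets with bounded branching, for measures whose transition probabilities have summable variations. They also characterize, for closed subsets of the line, the existence of an extension that preserves ball masses up to constants. Earlier, Wei, Wen and Wen~\cite{WeiWW} treated eventually uniform measures on uniform Cantor sets, and Cs\"ornyei and Suomala~\cite{CS} described ambient doubling measures through masses at the midpoints of gaps. Theorem~\ref{thm:nonfat} needs no structure on the non-fat set or on the measure.

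For Muckenhoupt weights, restrictions are described by Wolff's theorem~\cite[Chapter~IV]{GR}, extended to metric spaces in~\cite{KM}, and majorants are studied in~\cite{KMM}. Theorems~\ref{thm:dom} and~\ref{thm:nonfat} are counterparts for doubling measures, where no reverse H\"older inequality is available. The model for Theorem~\ref{thm:analytic} is the theorem of Kaufman and Solovay that the closed sets of uniqueness do not form a Borel class; see~\cite{Kau,Kec}.

Both directions of Theorem~\ref{thm:dom} use Hellinger sums, as in Kakutani's theorem~\cite{Kak}. The geometric mean of two measures loses mass under subdivision wherever their proportions differ. This loss bounds the number of defects. Conversely, the loss for a suitable pair of measures is the mass that must be added to $\mu$. The gain from a fractional power recalls the theorem of Coifman and Rochberg~\cite{CR}.

For Theorem~\ref{thm:analytic} we use four-adic measures in the style of Kahane~\cite{Kah}. Stopped random walks replace an arbitrary choice of probabilities by many small steps. This device is known from the remodeling of weights by Nazarov and by Kakaroumpas and Treil~\cite{KT}; see also~\cite{FM}. One part of $E$ forces every extension to put a large mass on a neighboring interval. There the mass can leave $E$ only by passing infinitely many gaps, along a path allowed by $A$. A similar difference between approximate and exact escape is familiar in countable stochastic games~\cite{KMSW}.

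Section~2 contains the Hellinger estimates and the four-adic construction. Section~3 deduces the theorems.

\section{Main lemmas}

The notation $U\lesssim V$ means $U\le CV$ with $C$ independent of the points and scales involved, and $U\asymp V$ means $U\lesssim V\lesssim U$. We repeatedly use the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
\sum_i\sqrt{\mu(Y_i)\mu'(Y_i)}\le\sqrt{\mu(Y)\mu'(Y)},\qquad Y=\bigsqcup_iY_i.
\end{equation}

\subsection{Dyadic cubes and the loss at a defect}

\begin{lemma}[Hyt\"onen--Kairema]\label{lem:cubes}
There are $T,p\in\mathbb N$, $c>0$, and Borel partitions $\Q^t_k$ of $X$, for $1\le t\le T$ and $k\in\mathbb Z$, such that:
\begin{enumerate}
\item $\Q^t_{k+1}$ refines $\Q^t_k$;
\item each $Q\in\Q^t_k$ has diameter less than $2^{-k}$ and contains a ball $B(z_Q,c2^{-k})$;
\item each ball of radius $2^{-k}$ lies in a member of $\Q^t_{k-p}$ for some $t$.
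\end{enumerate}
\end{lemma}
\begin{proof}
By~\cite[Theorems~2.2 and~4.1]{HK} there are finitely many nested systems whose cubes of generation $i$ lie between concentric balls of radii $c_1\eta^i$ and $C_1\eta^i$, where $0<\eta<1$. Moreover, every ball of radius $r$ lies in a cube of diameter at most $Cr$. Let $\Q^t_k$ be the first generation of the $t$th system with $2C_1\eta^i<2^{-k}$. This gives (i) and (ii). Choose $p$ with $c2^p>C$. If a cube $Q$ of diameter at most $C2^{-k}$ contains a member of $\Q^t_{k-p}$, then the inner ball of that member contains $Q$. Thus (iii) follows from nestedness.
\end{proof}

A cube always carries its system $t$ and its \emph{level} $k$. We write $R\preceq Q$ if $R\subset Q$ belongs to the same system and has level at least that of $Q$.

\begin{lemma}\label{lem:necessity}
If $\mu$ has compact support and $\mu\le\nu\in\D(X)$, then \eqref{eq:exp} holds for every $a\ge5$.
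\end{lemma}
\begin{proof}
Put $q=p+\lceil\log_2(a+1)\rceil$. There is $\kappa\in(0,1)$ such that $\nu(R)\ge\kappa\nu(Q)$ whenever $R\preceq Q$ is $q$ levels below $Q$. Call $Q$ \emph{deficient} if $\mu(R)<\frac\kappa4\mu(Q)$ for one of these $R$. In that case the probability vectors $u_R=\mu(R)/\mu(Q)$ and $v_R=\nu(R)/\nu(Q)$ satisfy
\begin{equation}\label{eq:hellinger}
\sum_R\sqrt{u_Rv_R}=1-\frac12\sum_R(\sqrt{u_R}-\sqrt{v_R})^2\le1-\frac\kappa8\le e^{-\kappa/8}.
\end{equation}
Fix $t$ and $i\in\{1,\dots,q\}$, and put $k_m=mq-i$. Let $M_m(x)$ count the deficient cubes of system $t$ that contain $x$ and have one of the levels $k_0,\dots,k_{m-1}$. This function is constant on cubes of level $k_m$. By \eqref{eq:CS} and \eqref{eq:hellinger}, the sums
\[
\sum_{Q\in\Q^t_{k_m}}e^{\kappa M_m(Q)/8}\sqrt{\mu(Q)\nu(Q)}
\]
do not increase with $m$. The first is finite because $\mu$ has compact support. Since $\sqrt{\mu(Q)\nu(Q)}\ge\mu(Q)$, the limit $M^{t,i}=\lim_mM_m$ satisfies $\int e^{\kappa M^{t,i}/8}\,d\mu<\infty$.

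Let $\eps=\kappa/(8Tq)$, and let $j$ be an $\eps$-defect at $x$, with $y$ as in Definition~\ref{def:defect}. Choose $t$ and $Q\in\Q^t_{j-q}$ containing $B(x,(a+1)2^{-j})$. The cube $R\in\Q^t_j$ containing $y$ lies in $B(y,2^{-j})$, so $\mu(R)<\eps\mu(Q)$ and $Q$ is deficient. Hence $N_\eps\le\sum_{t,i}M^{t,i}$. H\"older's inequality with $Tq$ factors gives \eqref{eq:exp}.
\end{proof}

\subsection{Construction of the missing mass}\label{sec:missing}

In this subsection we fix $\lambda\in\D(X)$, a nonzero measure $\mu$, and an $\eps$ for which \eqref{eq:exp} holds. Constants may depend on these data. Let $G_j$ be the set of points at which $j$ is an $\eps$-defect. For $k\in\mathbb Z$ and Borel sets $Y$, put
\[
d\mu_k=\exp\Big(\eps\sum_{j\ge\max\{k,0\}}\mathbf 1_{G_j}\Big)d\mu,\qquad h_k(Y)=\sqrt{\mu(Y)\mu_k(Y)}.
\]
Then $\mu\le\mu_{k+1}\le\mu_k\le e^\eps\mu_{k+1}$ and $\mu_k(X)\le\mu_0(X)<\infty$. Dominated convergence gives $\mu_k(Y)\to\mu(Y)$ as $k\to\infty$. For $Q\in\Q^t_k$ define
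\[
\delta(Q)=h_k(Q)-\sum_{R\in\Q^t_{k+1},\,R\subset Q}h_{k+1}(R).
\]
By \eqref{eq:CS}, $\delta(Q)\ge0$. The sum of $h_l(R)$ over the cubes $R\preceq Q$ of level $l$ lies between $\mu(Q)$ and $\mu_l(Q)$. Telescoping therefore gives
\begin{equation}\label{eq:telescope}
h_k(Q)=\mu(Q)+\sum_{R\preceq Q}\delta(R).
\end{equation}
In particular, the sum of $\delta(Q)$ over all cubes of one system is at most $\mu_0(X)$.

We spread the mass $\delta(Q)$ by the measure
\[
d\omega_Q=\lambda(Q)^{-1}\exp\big(-2^kd(\,\cdot\,,z_Q)\big)\,d\lambda,\qquad Q\in\Q^t_k.
\]
Doubling of $\lambda$ and summation over dyadic annuli give $\int\exp(-2^{k-1}d(\,\cdot\,,z_Q))\,d\lambda\lesssim\lambda(Q)$. Consequently,
\begin{equation}\label{eq:omega}
\omega_Q(Q)\ge e^{-1},\qquad\omega_Q\big(X\setminus B(z_Q,s2^{-k})\big)\lesssim e^{-s/2}\quad(s\ge0).
\end{equation}
Define
\begin{equation}\label{eq:nu}
\nu=\mu+\lambda+\sum_{t,k}\sum_{Q\in\Q^t_k}\delta(Q)\,\omega_Q,\qquad
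\lambda_j=\lambda+\sum_t\sum_{k\le j+1}\sum_{Q\in\Q^t_k}\delta(Q)\,\omega_Q.
\end{equation}
The added mass is finite, so $\nu=\mu+(1+w)\lambda$ with $0\le w\in L^1(\lambda)$. Fix $y\in X$, and write
\[
B_j=B(y,2^{-j}),\qquad\Phi_j=h_j(B_j)+\lambda_j(B_j).
\]
The next lemma is the main estimate.

\begin{lemma}\label{lem:step}
There is $C_0$, independent of $y$, such that $\Phi_{j-1}\le C_0\Phi_j$ for all $j\in\mathbb Z$.
\end{lemma}
\begin{proof}
If $Q$ has level at most $j+1$, the density of $\omega_Q$ with respect to $\lambda$ varies by a factor of at most $e^8$ on $B_{j-1}$. Hence $\lambda_{j-1}(B_{j-1})\lesssim\lambda_j(B_j)$. It remains to bound $h_{j-1}(B_{j-1})$.

Choose $t$ and $Q\in\Q^t_{j-1-p}$ containing $B_{j-1}$. Let $\Sigma$ be the sum of $\delta(R)$ over the cubes $R\preceq Q$ of level at most $j+1$. Each of these cubes has $\omega_R(B_j)\gtrsim1$, so
\begin{equation}\label{eq:Sigma}
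\Sigma\lesssim\lambda_j(B_j)\le\Phi_j.
\end{equation}
For the rest of the proof, $R$ denotes a cube of $\Q^t_{j+1}$ contained in $Q$, and $h=h_{j+1}$. Telescoping gives $h(Q)\le h_{j-1-p}(Q)\le\sum_Rh(R)+\Sigma$. If $U$ is any union of cubes $R$, then $h(U)+\sum_{R\not\subset U}h(R)\le h(Q)$ by \eqref{eq:CS}. Therefore
\begin{equation}\label{eq:almostadd}
h(U)\le\sum_{R\subset U}h(R)+\Sigma.
\end{equation}

Let $V$ be the union of the cubes $R$ that meet $B_{j+1}$. Then $B_{j+1}\subset V\subset B_j$, and so
\begin{equation}\label{eq:V}
\sum_{R\subset V}h(R)\le h_j(B_j)\le\Phi_j.
\end{equation}
We claim that $h(R)\lesssim\Phi_j$ for every $R$ meeting $B_{j-1}$. By \eqref{eq:V} we may assume that $R$ is disjoint from $V$.

\emph{The case $\mu(V)\ge\eps\mu(R)$.} Apply \eqref{eq:almostadd} to $R\cup V$:
\[
\sqrt{1+\eps}\;h(R)\le h(R\cup V)\le h(R)+\Phi_j+\Sigma.
\]
The claim follows from \eqref{eq:Sigma}.

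\emph{The case $\mu(V)<\eps\mu(R)$.} Every $x\in R$ satisfies $d(x,y)<5\cdot2^{-j-1}$ and
\[
\mu(B(y,2^{-j-1}))\le\mu(V)<\eps\mu(R)\le\eps\mu(B(x,2^{-j-1})).
\]
If $j+1\ge0$, this shows that $R\subset G_{j+1}$. Thus $h_{j+2}(R)=e^{-\eps/2}h(R)$, and \eqref{eq:CS} yields
\[
(1-e^{-\eps/2})h(R)\le\delta(R)\le\Sigma\lesssim\Phi_j.
\]
If $j+1<0$, note that $R$ meets the compact support of $\mu$. Then $B_{j-2}$ contains a unit ball centered on that support, and $\Phi_j\ge\lambda(B_j)\gtrsim1\gtrsim\mu_0(X)\ge h(R)$. This proves the claim.

Boundedly many cubes $R$ meet $B_{j-1}$. If $U$ is their union, then $h_{j-1}(B_{j-1})\le e^\eps h(U)$, and \eqref{eq:almostadd} and the claim give $h(U)\lesssim\Phi_j$.
\end{proof}

\begin{lemma}\label{lem:profile}
We have $\nu(B_j)\asymp\Phi_j$, uniformly in $y$ and $j$.
\end{lemma}
\begin{proof}
Choose $t$ and $Q\in\Q^t_j$ containing $B_{j+p}$. Then $Q\subset B_j$. By \eqref{eq:telescope} and the first estimate in \eqref{eq:omega},
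\[
h_{j+p}(B_{j+p})\le h_j(Q)\le e\,\nu(Q)\le e\,\nu(B_j).
\]
Since $\lambda_{j+p}\le\nu$, Lemma~\ref{lem:step} gives $\Phi_j\le C_0^p\Phi_{j+p}\lesssim\nu(B_j)$.

For the converse, $\mu(B_j)+\lambda_j(B_j)\le\Phi_j$, so only cubes of level greater than $j+1$ remain. Fix $t$ and group these cubes by their ancestors $Q\in\Q^t_j$. For $i\ge2$, let $\mathcal F_i$ consist of the $Q$ for which $i$ is the least integer, at least $2$, with $Q\subset B_{j-i}$. Such a cube has distance at least $(2^{i-1}-2)2^{-j}$ from $B_j$. By \eqref{eq:omega}, $\omega_R(B_j)\lesssim\exp(-2^{i-2})$ for all $R\preceq Q$. Moreover, \eqref{eq:telescope}, \eqref{eq:CS} and Lemma~\ref{lem:step} give
\[
\sum_{Q\in\mathcal F_i}\sum_{R\preceq Q}\delta(R)\le\sum_{Q\in\mathcal F_i}h_j(Q)\le h_{j-i}(B_{j-i})\le C_0^i\Phi_j.
\]
The remaining contribution is thus at most a constant times $\Phi_j\sum_iC_0^i\exp(-2^{i-2})\lesssim\Phi_j$.
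\end{proof}

\subsection{Balanced measures and switches}

We now work with the closed four-adic subintervals of $[0,1]$. The children of $I$, from left to right, are $I_0,I_1,I_2,I_3$. A nonatomic measure $\nu$ on $[0,1]$ is \emph{$K$-regular} if $0<\nu(I)\le K\nu(I_i)<\infty$ for all $I$ and $i$. The restriction of any measure in $\D(\R)$ is $K$-regular for some $K$. A nonatomic probability measure $\sigma$ is \emph{balanced} if, for all $I$,
\[
\sigma(I_0)=\sigma(I_3)=\tfrac14\sigma(I),\qquad\sigma(I_1),\,\sigma(I_2)\ge\tfrac18\sigma(I).
\]
Balanced measures are $8$-regular and form a convex set.

\begin{lemma}\label{lem:balanced}
A balanced measure, continued by Lebesgue measure outside $[0,1]$, belongs to $\D(\R)$ with an absolute constant.
\end{lemma}
\begin{proof}
Two adjacent intervals of one generation descend from adjacent children of a common ancestor through outer children only. Their mass ratio therefore lies in $[1/3,3]$. The four-adic intervals containing $0$ or $1$ have mass equal to their length, so this comparison holds on all of $\R$. Covering by intervals of one generation proves the lemma.
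\end{proof}

Let $m\ge2$ be an integer. We define a \emph{switch of length $m$} on $I$. For a four-adic $J\subset I$, let $W(J)$ be the number of digits $1$ minus the number of digits $2$ on the chain of children leading from $I$ to $J$. The maximal intervals with $|W|=m$ are the \emph{exits}. An exit is \emph{upper} if $W=m$ and \emph{lower} if $W=-m$. Subintervals contained in no exit, including $I$ itself, are \emph{undecided}.

\begin{lemma}\label{lem:switch}
The exits cover $I$ up to a set that is null for every $K$-regular measure. Given $\alpha\in[1/m,1-1/m]$, the mass of $I$ can be divided among the undecided intervals by balanced steps so that the upper exits receive the fraction $\alpha$ and the lower exits the fraction $1-\alpha$. The mean density is multiplied by $2\alpha$ on each upper exit and by $2(1-\alpha)$ on each lower exit.
\end{lemma}
\begin{proof}
Every undecided interval contains an exit at most $m$ generations below it. For a $K$-regular measure, the total undecided mass thus decreases by the factor $1-K^{-m}$ every $m$ generations. By symmetry, the exits of each kind have total length $|I|/2$.

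On undecided intervals and exits, prescribe the mean density, relative to that on $I$, as
\[
u(J)=1+(2\alpha-1)W(J)/m.
\]
For undecided $J$ we have $u(J_0)=u(J_3)=u(J)$ and $u(J_1)+u(J_2)=2u(J)$. Also $u(J)\ge2/m$, while $u$ changes by at most $1/m$ in one step. So the steps are balanced, and $u$ has the stated values on the exits.
\end{proof}

\subsection{A tree of cells}\label{sec:cells}

Fix an integer $\ell\ge1$. For $n\ge0$ set
\begin{equation}\label{eq:parameters}
g_n=4^{-n-1},\quad c_n=\prod_{k<n}\frac{g_k}4,\quad m_n=\frac{2^\ell}{c_{n+1}},\quad\theta_n=2^{-m_{n+1}^2},\quad m_n'=\frac{m_n}{\theta_n}.
\end{equation}
The numbers $m_n$ and $m_n'$ are integers. Declare $[0,1]$ to be a \emph{cell} whose type is the empty word $\varnothing$. Subdivide each cell of type $v\in\W$, with $|v|=n$, as follows.
\begin{enumerate}
\item Place a switch of length $m_n$ on the cell. Its lower exits are \emph{solids} of type $v$.
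\item On each upper exit place a switch of length $m_n'$. Its lower exits are cells of type $v0$, and its upper exits are \emph{gates} of type $v$.
\item In each gate $G$, the interior of $G_1$ is a \emph{hole}. The other three children are cells of type $v1$.
\end{enumerate}
Let $F$ be $[0,1]$ with all holes removed, and let $S\subset F$ be the union of the solids. Write $U_v$ for the union of the cells of type $v$, and $\nu[v]=\nu(U_v)$ for any measure $\nu$. Up to a set that is null for every $K$-regular measure,
\begin{equation}\label{eq:limit}
F\setminus S=\bigcap_n\bigcup_{|v|=n}U_v.
\end{equation}

A \emph{program} is a choice of $\alpha_v\in[1/m_n,1-1/m_n]$ and $\beta_v\in[1/m_n',1-1/m_n']$ for each $v$, where $n=|v|$. It defines a balanced measure $\sigma$. We apply Lemma~\ref{lem:switch} with $\alpha_v$ in step (i) and with $\beta_v$ in step (ii), and divide mass equally among the children of all other intervals. The solids of type $v$ have total mass $(1-\alpha_v)\sigma[v]$, and
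\begin{equation}\label{eq:program}
\sigma[v0]=\alpha_v(1-\beta_v)\sigma[v],\qquad\sigma[v1]=\tfrac34\alpha_v\beta_v\sigma[v].
\end{equation}
The mean density of $\sigma$ on a cell depends only on the type of the cell. On a solid the density is constant, and it too depends only on the type.

For $A\subset\W$, let $\sigma_A$ be the measure of the program
\[
\alpha_v=g_{|v|},\qquad\beta_v=\begin{cases}1/2,&v\in A,\\ \theta_{|v|},&v\notin A.\end{cases}
\]
By \eqref{eq:program},
\begin{equation}\label{eq:decay}
\sum_{|v|=n}\sigma_A[v]\le\prod_{k<n}g_k=2^{-n(n+1)}.
\end{equation}

\begin{lemma}\label{lem:geometry}
We have $F=\overline S$, the interior of $F$ lies in $S$, and $\Leb^1(F\setminus S)=\sigma_A(F\setminus S)=0$. The measure $\sigma_A\restr F$ is absolutely continuous, has mass at least $1/2$, and belongs to $\D(F)$ with an absolute constant.
\end{lemma}
\begin{proof}
Call a four-adic interval \emph{live} if it is not contained in the closure of a hole. A live interval lies in a solid, or is a gate, or is undecided in some switch. In the last two cases it contains both a solid and a hole. A point of $F$ that lies in a live interval lies in a live child of it, and hence in live intervals of all generations. This proves the two topological assertions. Lebesgue measure is given by the program $\alpha_v=\beta_v=1/2$. Thus $F\setminus S$ is null for both measures by \eqref{eq:limit}--\eqref{eq:decay}, and absolute continuity follows.

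The solids in a cell carry at least $3/4$ of its $\sigma_A$-mass. So those in a gate carry at least $9/16$ of its mass. An undecided interval is, up to a null set, a union of solids, cells and gates. Hence $\sigma_A(F\cap I)\ge\sigma_A(I)/2$ for every live $I$. For $x\in F$ and $r\le1$, choose a live $I\ni x$ with $r/4\le|I|<r$. Lemma~\ref{lem:balanced} gives $\sigma_A(F\cap B(x,r))\ge\sigma_A(I)/2\gtrsim\sigma_A(B(x,2r))$.
\end{proof}

\begin{lemma}\label{lem:escape}
If $A$ allows $\tau$, there is a balanced measure $\rho$ with $\rho\restr S\le2^{-\ell}\sigma_A$. If $\tau$ has infinitely many ones, then $\rho\restr F\le2^{-\ell}\sigma_A$.
\end{lemma}
\begin{proof}
Change the program of $\sigma_A$ only at the words $v=\tau|n$. There put $\alpha_v=1-1/m_n$. Put $\beta_v=1-1/m_n'$ if $\tau_{n+1}=1$, and $\beta_v=1/m_n'$ if $\tau_{n+1}=0$. Let $\rho$ be the resulting measure.

Since $A$ allows $\tau$, \eqref{eq:program} gives $\sigma_A[\tau|n]\ge c_n$. The solids of type $\tau|n$ therefore have total $\sigma_A$-mass at least $\frac34c_n\ge c_{n+1}$. Their total $\rho$-mass is at most $1/m_n=2^{-\ell}c_{n+1}$. Densities depend only on the type, so $\rho\le2^{-\ell}\sigma_A$ on these solids.

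Let $v'$ be the word $\tau|(n+1)$ with its last letter changed. Then
\[
\rho[v']\le1/m_n'=2^{-\ell}c_{n+1}\theta_n,\qquad\sigma_A[v']\ge\tfrac34c_ng_n\theta_n\ge c_{n+1}\theta_n.
\]
The two programs agree at $v'$ and at all its extensions. Hence $\rho$ is a constant multiple of $\sigma_A$ on $U_{v'}$, and the constant is at most $2^{-\ell}$. Every solid has one of the types $\tau|n$ or lies in one of the sets $U_{v'}$. This proves the first assertion.

The same comparison and \eqref{eq:decay} give $\sum_{|v|=n}\rho[v]\le\rho[\tau|n]+2^{-n(n+1)}$. By \eqref{eq:program}, every letter $1$ of $\tau$ multiplies $\rho[\tau|n]$ by at most $3/4$. If there are infinitely many, then $\rho(F\setminus S)=0$ by \eqref{eq:limit}.
\end{proof}

\begin{lemma}\label{lem:trap}
Suppose that $A$ is not passable. Let $\nu$ be $K$-regular, with $\nu(F\setminus S)=0$ and $\nu(P)\le M\sigma_A(P)$ for every solid $P$. Then $\nu([0,1])\le C(K)M$, where $C(K)$ does not depend on $\ell$ or $A$.
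\end{lemma}
\begin{proof}
By scaling, assume $M=1$, and write $\sigma=\sigma_A$. Each gate $G$ satisfies $\nu(G)\le K\nu(G_0)$. The first assertion of Lemma~\ref{lem:switch} thus gives
\[
\nu[v]\le\sigma[v]+\nu[v0]+K\nu[v1].
\]
By \eqref{eq:limit} and the hypothesis, $\nu[v0^i]\to0$ as $i\to\infty$. Iterating, we obtain
\begin{equation}\label{eq:wait}
\nu[v]\le\sum_{i\ge0}\sigma[v0^i]+K\sum_{i\ge0}\nu[v0^i1].
\end{equation}

Let $u\notin A$ and $|u|=n$. Each cell $I$ of type $u1$ contains a solid $P$ exactly $m_{n+1}$ generations below it, so $\nu(I)\le K^{m_{n+1}}\nu(P)\le K^{m_{n+1}}\sigma(I)$. Summing and using \eqref{eq:program}, we get
\[
\nu[u1]\le K^{m_{n+1}}\theta_n\sigma[u]\le L\sigma[u],\qquad L=\sup_{m\ge1}K^m2^{-m^2}<\infty.
\]
Inserting this in \eqref{eq:wait} gives
\begin{equation}\label{eq:recursion}
\nu[v]\le(1+KL)\sum_{i\ge0}\sigma[v0^i]+K\sum_{i:\,v0^i\in A}\nu[v0^i1].
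\end{equation}
Define
\[
\Psi(v)=(1+KL)\sum_uK^{|u|-|v|}\sigma[u],
\]
where $u$ runs over the words beginning with $v$. Each such word either equals some $v0^i$ or begins with exactly one of the words $v0^i1$. So \eqref{eq:recursion} has the following consequence: if $\nu[v]>\Psi(v)$, then there is an $i$ with $v0^i\in A$ and $\nu[v0^i1]>\Psi(v0^i1)$.

If $\nu[\varnothing]>\Psi(\varnothing)$, repeating this step produces an allowed sequence with infinitely many ones. Since $A$ is not passable, \eqref{eq:decay} gives
\[
\nu([0,1])\le\Psi(\varnothing)\le(1+KL)\sum_{n\ge0}K^n2^{-n(n+1)}.\qedhere
\]
\end{proof}

\section{Proofs of the theorems}

\subsection{Domination and restriction to non-fat sets}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
We may assume $\mu\ne0$. Lemma~\ref{lem:necessity} proves (ii)$\Rightarrow$(i). Under (i), the measure $\nu$ in \eqref{eq:nu} has the form required in (iii). It is finite and positive on balls, and Lemmas~\ref{lem:step} and~\ref{lem:profile} give $\nu(B(y,2^{1-j}))\lesssim\nu(B(y,2^{-j}))$ for all $y$ and $j$. Thus $\nu\in\D(X)$. Finally, (iii) implies (ii) because $\D(X)\ne\varnothing$.
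\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonfat}]
If $\mu=\nu\restr E$, then $\mu\le\nu$, and \eqref{eq:exp} holds whether or not $E$ is fat. Conversely, assume \eqref{eq:exp} and choose $\lambda\in\D(X)$ with $\lambda(E)=0$. The doubling measure $\mu+(1+w)\lambda$ of Theorem~\ref{thm:dom} restricts to $\mu$ on $E$.

Now let $E$ be compact, $\mu\in\D(E)$, $x\in E$ and $\eps<D_\mu^{-4}$. Every scale counted by $H_E(x)$ is an $\eps$-defect for $a=10$. In the other direction, let $j$ be an $\eps$-defect for $a=5$, with $y$ as in Definition~\ref{def:defect}. If some $y'\in E$ had $d(y,y')<2^{-j-1}$, then
\[
\mu(B(x,2^{-j}))\le\mu(B(y',2^{3-j}))\le D_\mu^4\,\mu(B(y',2^{-j-1}))\le D_\mu^4\,\mu(B(y,2^{-j})),
\]
which is impossible. Hence $j+1$ is counted by $H_E(x)$. So $H_E$ lies between the defect counts for $a=5$ and $a=10$. Condition \eqref{eq:exp} persists when $\eps$ decreases, and by Theorem~\ref{thm:dom} it does not depend on $a$. It is therefore equivalent to the integral condition in \eqref{eq:holes}.
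\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
In each part, necessity follows from Theorem~\ref{thm:dom}. For $0<s\le1/2$, take the balanced measure with constant digit probabilities $\frac14(1,1+s,1-s,1)$. Continue it periodically and multiply by $\Leb^{n-1}$. The result $\lambda^s$ is doubling. By the law of large numbers, the measures $\lambda^s$ are carried by pairwise disjoint Lebesgue null Borel sets $Z_s$. All but countably many of these are $\mu$-null. For such an $s$, the set $E\setminus Z_s$ is not fat, and Theorem~\ref{thm:nonfat} gives (i).

For (ii), apply Theorem~\ref{thm:dom}(iii) with $\lambda=\lambda^s$ in the absolutely continuous case, and with $\lambda=\Leb^n$ in the singular case. The increasing quasisymmetric homeomorphisms of $\R$ are the distribution functions of doubling measures~\cite{Hei}. The derivative of a distribution function is almost everywhere the density of the absolutely continuous part, so (iii) follows.
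\end{proof}

\subsection{The set \texorpdfstring{$E$}{E} and its measures}

Write $F_\ell$, $S_\ell$ and $\sigma_{A,\ell}$ for the objects of Section~\ref{sec:cells} with parameter $\ell$. Let $C_\ell$ be obtained from $[0,1]$ by keeping only the two outer children of each interval, for $\ell$ generations. Thus $\Leb^1(C_\ell)=2^{-\ell}$. The intervals
\[
J_\ell=[4^{-\ell},\tfrac544^{-\ell}],\qquad J_\ell'=[2\cdot4^{-\ell},\tfrac944^{-\ell}]\qquad(\ell\ge1)
\]
are four-adic of generation $\ell+1$. Let $\phi_\ell$ and $\psi_\ell$ be the increasing affine maps of $[0,1]$ onto $J_\ell$ and $J_\ell'$. Define
\begin{align*}
E&=\{0\}\cup\bigcup_{\ell\ge1}\big(\phi_\ell(F_\ell)\cup\psi_\ell(C_\ell)\big),\\
\mu_A&=\sum_{\ell\ge1}\Big(2^{-\ell}|J_\ell|\,(\phi_\ell)_\#(\sigma_{A,\ell}\restr F_\ell)+\Leb^1\restr\psi_\ell(C_\ell)\Big).
\end{align*}
The set $E$ is compact and does not depend on $A$. A \emph{block} is the image under $\phi_\ell$ of a solid of $F_\ell$, or a component of $\psi_\ell(C_\ell)$. By Lemma~\ref{lem:geometry}, the blocks are dense in $E$, cover its interior $\Omega$, and cover $E$ up to a Lebesgue null set. Hence $E=\overline\Omega$ and $\Leb^1(\partial E)=0$. The measure $\mu_A$ is absolutely continuous, with constant density on each block.

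We check that $\mu_A\in\D(E)$, uniformly in $A$. For $x\in C_\ell$, the length of $C_\ell\cap B(x,r)$ is comparable to $r$ when $r\le4^{-\ell}$, and to $2^{-\ell}r^{1/2}$ when $4^{-\ell}\le r\le1$. Together with Lemma~\ref{lem:geometry}, this shows that $\mu_A$ is uniformly doubling on each piece $\phi_\ell(F_\ell)$ or $\psi_\ell(C_\ell)$. Such a piece has mass comparable to $8^{-\ell}$, and its distance from the rest of $E$ exceeds $|J_\ell|$. Let $x$ belong to it. For $r\le|J_\ell|/2$, the ball $B(x,2r)$ meets no other piece. For $|J_\ell|/2\le r\le2$, summing the masses of the pieces gives $\mu_A(B(x,r))\asymp r^{3/2}$. The last estimate also holds at $x=0$ for all $r\le2$. This proves doubling.

\begin{proposition}\label{prop:force}
Let $\nu$ be $K$-regular on $[0,1]$. Suppose that $M^{-1}\mu_A(P)\le\nu(P)\le M\mu_A(P)$ for every block $P$, and that $\nu$ vanishes on the part of $E$ outside the blocks. Then $A$ is passable.
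\end{proposition}
\begin{proof}
Suppose not. Lemma~\ref{lem:trap}, applied to the pullback of $\nu$ by $\phi_\ell$, gives
\[
\nu(J_\ell)\le C(K)M2^{-\ell}|J_\ell|.
\]
The interval $J_\ell$ is two generations below $[0,4^{1-\ell}]$, which contains $J_\ell'$. Hence $\nu(J_\ell')\le K^2\nu(J_\ell)$. Each step in the construction of $C_\ell$ removes at least the fraction $1/K$ of the remaining $\nu$-mass. It follows that
\[
2^{-\ell}|J_\ell|=\mu_A(\psi_\ell(C_\ell))\le M(1-1/K)^\ell\nu(J_\ell')\le C(K)K^2M^2(1-1/K)^\ell\,2^{-\ell}|J_\ell|.
\]
This is false for large $\ell$.
\end{proof}

\subsection{Complete analyticity}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
\emph{Continuity.} On the solids of types $v$ with $|v|\le n$, the measure $\sigma_{A,\ell}$ depends only on which words of length less than $n$ belong to $A$. By \eqref{eq:decay}, the other solids have total mass at most $2^{-n}$. Summation over $\ell$ proves (i).

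\emph{Extensions.} Let $A$ allow $\tau$, and let $\rho_\ell$ be the measure of Lemma~\ref{lem:escape} for the parameter $\ell$. Let $\nu_0$ be Lebesgue measure outside $\bigcup_\ell J_\ell$, and on $J_\ell$ put
\[
\nu_0=|J_\ell|\,(\phi_\ell)_\#\big((1-2^{-\ell})\rho_\ell+2^{-\ell}\sigma_{A,\ell}\big).
\]
Since $\nu_0(J_\ell)=|J_\ell|$, this measure is balanced on $[0,1]$. It is therefore doubling on $\R$ with an absolute constant.

Take $Y=\Omega$ for an arbitrary allowed $\tau$, or $Y=E$ if $\tau$ has infinitely many ones. In either case Lemma~\ref{lem:escape} gives $\mu_A\le\nu_0\restr Y\le2\mu_A$. The measure
\begin{equation}\label{eq:extension}
\nu=\mu_A+\nu_0\restr(\R\setminus Y)
\end{equation}
lies between $\nu_0/2$ and $\nu_0$. So it is doubling with an absolute constant, and $\nu\restr Y=\mu_A$. Every $A$ allows $000\ldots$, which proves (ii). We have also shown that $\mu_A\in\RR(E)$ when $A$ is passable. The converse is Proposition~\ref{prop:force} with $M=1$. This proves (iii).

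\emph{Complexity.} Up to a change of constant, doubling can be tested on a countable dense set of centers and on dyadic radii. Hence $\D(E)$ is Borel in $\mathcal M(E)$, and $\D(\R)$ is Borel in the Polish space of Radon measures on $\R$. The map $\nu\mapsto\nu\restr E$ is Borel, so $\D(E)\cap\RR(E)$ is analytic.

The trees $\mathsf T$ on $\{0,1,2,\dots\}$ that have an infinite branch form a complete analytic set~\cite[Theorem~27.1]{Kec}. Use the standard coding
\[
A(\mathsf T)=\{0^{s_1}10^{s_2}1\cdots10^{s_k}:k\ge1,\ (s_1,\dots,s_k)\in\mathsf T\}.
\]
This map is continuous, and $A(\mathsf T)$ allows $0^{s_1}10^{s_2}1\cdots$ exactly when $(s_1,s_2,\dots)$ is a branch of $\mathsf T$. By (i) and (iii), the map $\mathsf T\mapsto\mu_{A(\mathsf T)}$ is a continuous reduction of this complete analytic set to $\D(E)\cap\RR(E)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
The sets $A_k=\{v:|v|\ge k\}$ are passable and converge to the empty set, which is not passable. Take for $\nu_k$ the extension \eqref{eq:extension} of $\mu_{A_k}$, with $Y=E$.
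\end{proof}

\subsection{Cantor sets and higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm:variants}]
Analyticity holds for every compact set by the preceding argument. It suffices to transfer the family $\mu_A$, together with properties (i) and (iii) of Theorem~\ref{thm:analytic}.

\emph{The Cantor set.} In each block $P$, construct a Cantor set $\Gamma_P$ by removing, at step $k\ge1$, the concentric open interval of relative length $4^{-k}$ from every remaining interval. The set $\Gamma_P$ fills at least $2/3$ of each interval of this construction. Thus $\Leb^1(\Gamma_P\cap B(z,r))\gtrsim r$ for $z\in\Gamma_P$ and $r\le|P|$. For $\nu\in\D(\R)$ there is $b<1$ such that the concentric quarter of any interval has at most the fraction $b$ of its mass. Consequently,
\begin{equation}\label{eq:fat}
\nu(\Gamma_P)\ge\nu(P)\prod_{k\ge1}(1-b^k)\gtrsim\nu(P).
\end{equation}
Let $E'$ be $E$ with each block $P$ replaced by $\Gamma_P$, and put $\mu_A'=\mu_A\restr E'$. The set $E'$ is compact and nowhere dense, and $A\mapsto\mu_A'$ is continuous.

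Let $x\in E'$ and $r>0$. If every block meeting $B(x,r/2)$ has length at most $r/2$, then $\mu_A'(B(x,r))\ge\frac23\mu_A(B(x,r/2))$. Otherwise a longer block $P$ meets that ball, and there is $z\in\Gamma_P\cap B(x,r/2)$: take $z=x$ if $x\in P$, and the nearest endpoint of $P$ if not. The density of $\mu_A$ is constant on $P$, so
\[
\mu_A'(B(x,r))\ge\mu_A(\Gamma_P\cap B(z,r/2))\gtrsim\mu_A(P\cap B(z,r/2)).
\]
The last set contains a ball of radius $r/8$ centered in $P$. In both cases, doubling of $\mu_A$ gives $\mu_A'(B(x,r))\gtrsim\mu_A(B(x,2r))$. Thus $\mu_A'\in\D(E')$. Since $\mu_A'$ has no atoms, $E'$ is perfect and hence a Cantor set.

An extension of $\mu_A$ from $E$ is also an extension of $\mu_A'$ from $E'$. Conversely, let $\nu\in\D(\R)$ satisfy $\nu\restr E'=\mu_A'$. By \eqref{eq:fat}, $\nu(P)\asymp\mu_A(\Gamma_P)\asymp\mu_A(P)$ for every block. The part of $E$ outside the blocks lies in $E'$ and is therefore $\nu$-null. Proposition~\ref{prop:force} shows that $A$ is passable.

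\emph{Higher dimensions.} The product of $\mu_A$ with Lebesgue measure on $[0,1]^{n-1}$ is doubling on $E\times[0,1]^{n-1}$ and depends continuously on $A$. If $\nu$ extends $\mu_A$, then $\nu\times\Leb^{n-1}$ extends the product. Conversely, let $\nu\in\D(\R^n)$ extend the product, and set $\nu'(Y)=\nu(Y\times[0,1]^{n-1})$. Hyperplanes are $\nu$-null, so $\nu'$ has no atoms. Dividing $I\times[0,1]^{n-1}$ into cubes of side $|I|$ and applying doubling in each shows that $\nu'$ is $K$-regular for some $K$. Since $\nu'\restr E=\mu_A$, Proposition~\ref{prop:force} applies again.
\end{proof}

\begin{remark}
Any compact set $E\subset\R^n$ with non-Borel $\RR(E)$ must be fat, and some doubling measure must charge its boundary. Indeed, $\D(\R^n)$ is a countable union of vaguely compact sets $\mathcal K_i$, obtained by bounding the doubling constant and bounding the mass of the unit ball from both sides. If $E$ is not fat, Theorems~\ref{thm:dom} and~\ref{thm:nonfat} exhibit $\RR(E)$ as the union of the compact sets $\{\mu\in\mathcal M(E):\mu\le\nu\text{ for some }\nu\in\mathcal K_i\}$. If $\partial E$ is null for all doubling measures, restriction to $E$ is continuous on each $\mathcal K_i$. In both cases $\RR(E)$ is $\sigma$-compact. The second case includes the domains of~\cite{WW1}.
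\end{remark}

Theorem~\ref{thm:analytic} concerns the membership of an individual measure. It leaves room for explicit criteria on particular fat sets, such as those in~\cite{WW1,WW2}. It does not address the geometric classification of the sets $E$ for which $\D(E)$ and $\RR(E)$ intersect or contain one another. We have also not shown that the set in Theorem~\ref{thm:variants} can be taken to be a closed Jordan domain.

\end{document}
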